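\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\cs}{\ensuremath{\mathrm{\Omega}}}
\newcommand{\integral}[1]{\int\!{#1}\,\mathrm{d}\mu}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}[theorem]{Lemma}

\begin{document}

\title{A short proof of Birkhoff's ergodic theorem for Martin-L\"of random points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
For a computable ergodic transformation, the averages of a non-negative lower
semicomputable function along the trajectory of a Martin-L\"of random point
converge to the integral of this function. The known proofs combine a recurrence
theorem of Ku\v{c}era type with the classical mean and pointwise ergodic theorems.
We give a direct proof that needs none of these three results. A greedy choice of
rectangles shows that one explicit function is a randomness test, and the theorem
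then follows from a telescoping sum.
\medskip

The test does not depend on ergodicity. As an application, we show that for
integrable functions the averages converge at all Martin-L\"of random points in the
non-ergodic case too. This answers a question of Bienvenu, Day, Hoyrup, Mezhirov
and Shen.
\end{abstract}

\section{Introduction}

Consider a probability space $(X,\mu)$, a mapping $T\colon X\to X$ that preserves
$\mu$, and an integrable function $f$. By Birkhoff's theorem, the averages
\[
A_mf(x)=\frac{f(x)+f(Tx)+\ldots+f(T^{m-1}x)}{m}
\]
converge for almost every $x$. If $T$ is ergodic (all invariant sets have measure
$0$ or~$1$), their limit is $\integral{f}$. For instance, if $f$ is the indicator
of a set $U$, a typical trajectory visits $U$ with frequency $\mu(U)$.

\medskip
Algorithmic randomness allows us to say which points are typical.
V'yugin~\cite{Vyu98} proved that, for computable $\mu$, $T$ and $f$, Birkhoff's
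theorem holds at every Martin-L\"of random point. For ergodic $T$, this was extended
to indicators of effectively open sets by Bienvenu, Day, Hoyrup, Mezhirov and
Shen~\cite{BDHMS12} and, independently, by Franklin, Greenberg, Miller and
Ng~\cite{FGMN12}. The first paper also treats all lower semicomputable functions
$f\ge0$. This is the result that we reprove.

Let us explain where the difficulty lies. The textbook proof of Birkhoff's theorem
approximates $f$ by functions whose averages obviously converge, and controls the
error by the maximal inequality. This can be done effectively if we know how large
the error is~\cite{AGT10,GHR10}. But a lower semicomputable $f$ is given by a
computable sequence $f_1\le f_2\le\ldots$ for which $\integral{(f-f_j)}$ may tend to
zero without any computable rate. The maximal inequality then gives no computable
bound for the measure of the exceptional sets, and hence no Martin-L\"of test.

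The proofs known to us \cite{BDHMS12,FGMN12,Hoy12} avoid this problem by going
through recurrence. First one needs a generalization of Ku\v{c}era's
theorem~\cite{Kuc85}: the trajectory of a random point leaves every effectively open
set of measure less than~$1$. It is proved by using the mean ergodic theorem to
shrink an open cover by a constant factor, and iterating this construction. Then one
applies it to an open set obtained from the classical pointwise theorem, which gives
an upper bound for the averages. The lower bound is a further step.

We show that the textbook scheme does work, provided that the approximation is
allowed to improve as the average gets longer. In Section~\ref{sec:covering} we
prove, by a counting argument, that
\[
A_m(f-f_m)(\omega)\to0
\]
for every random $\omega$, \emph{however slowly $f_m$ approaches an integrable $f$}.
In Section~\ref{sec:ergodic} we deduce the theorem from this by a single two-sided
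estimate. No recurrence theorem, no classical ergodic theorem, and no maximal or
upcrossing inequality is used. The whole argument consists of the proofs of
Lemma~\ref{lem:tail}, Lemma~\ref{lem:dense} and Theorem~\ref{thm:main}.
Section~\ref{subsec:general} checks that it also gives the most general version
in~\cite{BDHMS12}, for computable probability spaces and layerwise computable
mappings.

Section~\ref{sec:nonergodic}, which is not needed for the main proof, uses the same
counting argument to settle the non-ergodic case left open in~\cite{BDHMS12}.

Our tools are classical. The greedy selection is that of Vitali's covering lemma,
brought into ergodic theory by Wiener~\cite{Wie39}. Counting along a trajectory and
then integrating is the transference method of Calder\'on~\cite{Cal68}.
Lemma~\ref{lem:dense} is the observation behind F.~Riesz's proof of the mean ergodic
theorem (see~\cite{Hal56}). The almost-everywhere form of Lemma~\ref{lem:tail} is of
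the same type as Maker's theorem~\cite{Mak40}, and Hoyrup~\cite{Hoy12} derived a
similar statement for random points and ergodic measures \emph{from} the effective
Birkhoff theorem. What appears to be new is the test in Lemma~\ref{lem:tail}, which
lets us argue in the opposite direction.

\section{A covering argument}\label{sec:covering}

\subsection{Conventions}\label{subsec:conventions}

Let $\mu$ be a computable probability measure on the Cantor space $\cs$. The word
``random'' always means Martin-L\"of random with respect to $\mu$. Let
$T\colon\cs\to\cs$ be a partial computable mapping that is defined almost everywhere
and preserves $\mu$. We work on the set $D$ of points whose entire trajectory is
defined. It has measure~$1$ and contains all random points, since it is an
intersection of effectively open sets of measure~$1$ (``the computation of $T^kx$
produces at least $n$ bits'').

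A \emph{basic} function is a rational linear combination of indicators of intervals
(cylinders). A function $f\colon\cs\to[0,+\infty]$ is \emph{lower semicomputable} if
it is the pointwise limit of a computable sequence $0=f_0\le f_1\le\ldots$ of basic
functions. We call $g\colon D\to\mathbb{Q}$ \emph{elementary} if some machine, given
any $x\in D$ as an oracle, prints $g(x)$ and halts. Basic functions are elementary,
and sums, absolute values and composition with $T$ keep functions elementary. A
subset of $D$ is \emph{enumerable} if it is the intersection of $D$ with an
effectively open set. We need two routine facts.

\begin{itemize}
\item[(a)] If $N\colon D\to\mathbb{N}\cup\{\infty\}$ is integrable and the sets
$\{N\ge n\}$ are uniformly enumerable, then $N$ is finite at every random point.
Indeed, these sets have measure $O(1/n)$ by Markov's inequality, so their
intersection is effectively null.
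\item[(b)] The integral of an elementary function with values in a given finite set
can be computed from its program. Indeed, the measures of its level sets are lower
semicomputable and add up to~$1$, so they are computable.
\end{itemize}

\subsection{The approximation error along a random trajectory}

The following lemma is the only place in the main proof where a randomness test is
built. It does not assume that $T$ is ergodic.

\begin{lem}\label{lem:tail}
Let $0\le F_1\le F_2\le\ldots$ be a computable sequence of elementary functions whose
limit $F$ is integrable. Then $A_m(F-F_m)(\omega)\to0$ for every random $\omega$.
\end{lem}

\begin{proof}
Fix a rational $\eps>0$. For integers $1\le m<t$, say that the range
$[m,t)=\{m,\ldots,t-1\}$ is \emph{heavy} at $x$ if
\[
A_m(F_t-F_m)(x)>\eps .
\]
Let $N(x)$ be the largest number (possibly infinite) of pairwise disjoint ranges that
are heavy at $x$. If $A_m(F-F_m)(\omega)>\eps$ for infinitely many $m$, then each of
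these $m$ begins a range that is heavy at $\omega$, so $N(\omega)=\infty$. The sets
$\{N\ge n\}$ are uniformly enumerable. By (a), it remains to show that $N$ is
integrable.

Let $N_L$ be defined like $N$, using only ranges with $t\le L$. Fix $x\in D$ and
consider the table whose cell in column $i\ge0$ and row $j\ge1$ has weight
$(F_{j+1}-F_j)(T^ix)$. The total weight of column $i$ is at most $F(T^ix)$. For each
$k=0,\ldots,L-1$, choose $N_L(T^kx)$ disjoint ranges $[m,t)$ with $t\le L$ that are
heavy at $T^kx$, and draw the corresponding rectangles
\[
[k,k+m)\times[m,t).
\]
By heaviness, the weight of such a rectangle exceeds $\eps m$.

Now select a widest rectangle, erase it together with all the rectangles that meet it,
and repeat until nothing is left. Suppose that $[k,k+m)\times[m,t)$ is selected and
$[k',k'+m')\times[m',t')$ is erased at this step. Since $m'\le m$ and the two
rectangles meet, we have
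\[
|k'-k|<m\qquad\text{and}\qquad m\in[m',t').
\]
The ranges chosen for a given $k'$ are disjoint, so at most one of them contains~$m$.
Thus the number of rectangles erased at this step is less than $2m$, which is less
than $2/\eps$ times the weight of the selected rectangle. The selected rectangles are
disjoint and lie in the first $2L$ columns. Summing over all steps, we get
\[
\sum_{k<L}N_L(T^kx)\le\frac{2}{\eps}\sum_{i<2L}F(T^ix).
\]
Since $T$ preserves $\mu$, integration gives
$\integral{N_L}\le(4/\eps)\integral{F}$. By monotone convergence, the same bound
holds for $N$.\qed
\end{proof}

\begin{remark}
Think of row $j$ as the mass added to $F$ at stage $j$ of its enumeration. The
argument works because the width of a rectangle is also the stage at which it starts.
A narrower rectangle starts earlier, so it can meet a wider one only by crossing its
first row. At no point do we need to know how much mass is still to come.
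\end{remark}

\section{The ergodic theorem for random points}\label{sec:ergodic}

\subsection{Approximation by telescoping functions}

If $u$ is bounded, then the averages of $c+u-u\circ T$ converge to the constant $c$
at every point of $D$, because their sums telescope. Ergodicity is used only to show
that such functions are dense. We recall the standard argument.

\begin{lem}\label{lem:dense}
Let $T$ be ergodic. For every basic function $g$ and every $\delta>0$ there are a
rational $c$ and a basic function $u$ such that
$\integral{|g-c-u+u\circ T|}<\delta$.
\end{lem}

\begin{proof}
Let $\varphi\in L_2$ be orthogonal to all functions $c+u-u\circ T$ with
$c\in\mathbb{R}$ and $u\in L_2$. Taking $c=0$ and $u=\varphi$, we get
$\langle\varphi,\varphi\circ T\rangle=\|\varphi\|_2^2=\|\varphi\circ T\|_2^2$, so
$\|\varphi-\varphi\circ T\|_2=0$. By ergodicity $\varphi$ is constant, and being
orthogonal to constants, it is zero. So these functions form a dense subspace of
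$L_2$. They remain dense if $c$ is restricted to rationals and $u$ to basic functions,
since basic functions are dense in $L_2$. Finally,
$\|\cdot\|_1\le\|\cdot\|_2$.\qed
\end{proof}

\subsection{Lower semicomputable functions and effectively open sets}

\begin{theorem}[\cite{BDHMS12}; see also \cite{FGMN12}]\label{thm:main}
Let $\mu$ be a computable measure on $\cs$, and let $T$ be a computable, almost
everywhere defined, $\mu$-preserving ergodic mapping. If $f\colon\cs\to[0,+\infty]$ is
lower semicomputable and $\omega$ is Martin-L\"of random, then
\[
\lim_{m\to\infty}A_mf(\omega)=\integral{f}.
\]
\end{theorem}

\begin{proof}
Let $0=f_0\le f_1\le\ldots$ be a computable sequence of basic functions with
limit~$f$. Assume first that $f$ is integrable. By Lemma~\ref{lem:dense} and (b), an
exhaustive search finds rationals $c_j$ and basic functions $u_j$ such that
\[
e_j=f_j-c_j-u_j+u_j\circ T\qquad\text{satisfies}\qquad\integral{|e_j|}<2^{-j};
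\]
we take $c_0=0$ and $u_0=0$. Then $|c_j-\integral{f_j}|<2^{-j}$, so
$c_j\to\integral{f}$.

Let $j(m)$ be the largest $j\le m$ such that $\max|u_j|\le\sqrt{m}$. This function is
computable, non-decreasing and unbounded. Hence Lemma~\ref{lem:tail} applies to
\[
F_m=f_{j(m)}+\sum_{i<j(m)}|e_i|,\qquad F=f+\sum_{i}|e_i| .
\]
For $j=j(m)$, write
\[
f-c_j=(f-f_j+e_j)+(u_j-u_j\circ T).
\]
The absolute value of the first bracket is at most $F-F_m$, and the sums of the second
one along a trajectory telescope. Therefore
\[
\bigl|A_mf(\omega)-c_{j(m)}\bigr|\le A_m(F-F_m)(\omega)+\frac{2}{\sqrt{m}}\to0,
\]
as required.

If $\integral{f}=+\infty$, apply what we have proved to each $f_j$: we get
$\liminf_mA_mf(\omega)\ge\integral{f_j}$, and these integrals are unbounded.\qed
\end{proof}

\begin{corollary}
Under the same assumptions, the trajectory of $\omega$ visits every effectively open
or effectively closed set $B$ with frequency $\mu(B)$. The same is true if, for every
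$\delta>0$, there are an effectively closed $C$ and an effectively open $U$ with
$C\subset B\subset U$ and $\mu(U\setminus C)<\delta$.
\end{corollary}

\begin{proof}
The indicator of an effectively open set is lower semicomputable. For closed sets, pass
to the complement. In the last case, the proportion of visits to $B$ lies between
those for $C$ and $U$.\qed
\end{proof}

In particular, the generalized Ku\v{c}era theorem, the starting point of the earlier
proofs, is now a consequence: a set of positive frequency is visited at least once.

\subsection{Other spaces and layerwise computable mappings}\label{subsec:general}

The theorem is extended in \cite[Section~3.3]{BDHMS12} to a more general setting,
where our proof works as well. Let $X$ be a computable metric space with a computable
probability measure $\mu$. Let $R_k$ be the complement of the $k$th level of the
standard universal Martin-L\"of test. Thus the sets $X\setminus R_k$ are uniformly
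effectively open, $\mu(X\setminus R_k)\le2^{-k}$, and $\bigcup_kR_k$ is the set of
random points. A mapping is \emph{layerwise computable} if it is computable on $R_k$
uniformly in $k$. A function $f\ge0$ is \emph{layerwise lower semicomputable} if there
are uniformly lower semicomputable functions $f^{(k)}\ge0$ with $f=f^{(k)}$ on $R_k$.

We use the following standard facts about these notions (see \cite{Gac05,HR09a} for the
first one and \cite{HR09b,HR09c} for the other two).

\begin{itemize}
\item[(i)] There is an effectively listed family of computable functions, each with a
given rational bound, that can serve as basic functions. It is dense in $L_2$, and
every lower semicomputable $f\ge0$ is the limit of a computable sequence
$0=f_0\le f_1\le\ldots$ of its members.
\item[(ii)] A layerwise computable measure-preserving $T$ maps random points to random
points. If $g$ is layerwise computable, so is $g\circ T$, uniformly in $g$.
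\item[(iii)] The integral of a bounded layerwise computable function can be computed
from its program and a bound.
\end{itemize}

\begin{theorem}\label{thm:general}
Let $T\colon X\to X$ be layerwise computable, measure-preserving and ergodic, and let
$f\colon X\to[0,+\infty]$ be layerwise lower semicomputable. Then
$A_mf(\omega)\to\integral{f}$ for every random $\omega\in X$.
\end{theorem}

\begin{proof}
Suppose first that $f$ is lower semicomputable. In the proofs above, let $D$ be the set
of random points, read ``elementary'' as ``real-valued and layerwise computable'', use
the given bound for $|u_j|$ in place of its maximum, and use (iii) in place of (b). Only
the appeal to (a) has to be checked. Heaviness is defined by a strict inequality, so
there are uniformly effectively open sets $U_k$ that agree with $\{N\ge2^k\}$ on $R_k$.
Since $N$ is integrable, the effectively open sets $U_k\cup(X\setminus R_k)$ have
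measure $O(2^{-k})$. Each of them contains all the points of $D$ where $N$ is infinite,
so there are no such points.

In the general case, put $\varphi_i(y)=\min(1,\max(0,y-i))$, so that
$y=\sum_{i\ge0}\varphi_i(y)$ for $y\in[0,+\infty]$. For a positive integer $s$, the
functions
\[
g=\sum_{i\ge0}\varphi_i\circ f^{(i+s)},\qquad
h=\sum_{i\ge0}\chi_{X\setminus R_{i+s}}
\]
(where $\chi$ denotes an indicator) are lower semicomputable. We have $f\le g+h$ and
$g\le f+h$ on $D$, and $\integral{h}\le2^{1-s}$. Applying the first case to $g$ and $h$,
we see that the lower and upper limits of $A_mf(\omega)$ lie between
$\integral{f}-2^{2-s}$ and $\integral{f}+2^{2-s}$. Now let $s\to\infty$.\qed
\end{proof}

\section{An application: non-ergodic transformations}\label{sec:nonergodic}

We return to the Cantor space. Do the averages of a lower semicomputable function still
converge at all random points if $T$ is not ergodic? This was asked for effectively open
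sets in~\cite{BDHMS12}, and again in~\cite{FT14} and \cite[Question~3]{She23}.
Convergence was proved for weakly $2$-random points by Franklin and Towsner~\cite{FT14},
and for Oberwolfach random points by Miyabe, Nies and Zhang~\cite{MNZ16}; see
also the recent account in~\cite{Vel26}. Lemma~\ref{lem:tail} allows us to remove these
stronger assumptions.

\begin{theorem}\label{thm:nonergodic}
Let $\mu$ be a computable measure on $\cs$, and let $T$ be a computable, almost
everywhere defined, $\mu$-preserving mapping. If $f\colon\cs\to[0,+\infty]$ is lower
semicomputable and integrable, then $A_nf(\omega)$ has a finite limit for every
Martin-L\"of random $\omega$.
\end{theorem}

The idea is to replace the sums of $f$ by the elementary functions
\[
W_n(x)=f_n(x)+f_{n-1}(Tx)+\ldots+f_1(T^{n-1}x),\qquad W_0=0,
\]
where $0=f_0\le f_1\le\ldots$ are basic approximations to $f$ as before. They satisfy
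\[
W_n(x)=f_n(x)+W_{n-1}(Tx)\qquad(n\ge1).\eqno(*)
\]
This identity is enough to run Bishop's proof of the upcrossing
inequality~\cite{Bis67}, as presented in~\cite{Vyu98,She23}. (The process $W_n$ is
superadditive; for related upcrossing inequalities see~\cite{Hoc09}.)

\begin{lem}\label{lem:upcrossing}
Let $0\le a<b$ be rational. Let $C(x)$ be the supremum of all $r$ for which there are
integers $0\le p_1<q_1<\ldots<p_r<q_r$ with $W_{p_i}(x)\le ap_i$ and $W_{q_i}(x)>bq_i$
for all $i$. Then $(b-a)\integral{C}\le\integral{f}$.
\end{lem}

\begin{proof}
Fix $L$, and define $C_L$ like $C$ with the restriction $q_r\le L$. The \emph{gain} at
$x$ of an integer segment $[s,t]$, where $0\le s\le t\le L$, is
\[
(W_t(x)-bt)-(W_s(x)-as).
\]
Let $G(x)$ be the largest total gain of a family (possibly empty) of disjoint segments.
The function $G$ is bounded. Take an optimal family for $x$. We may assume that $[0,0]$
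is not one of its members, since its gain is zero.

This family has at least $r=C_L(x)$ members. Indeed, let $p_1<q_1<\ldots<p_r<q_r\le L$
be as in the statement. Each $[p_i,q_i]$ has positive gain, so it meets some member;
otherwise we could add it to the family. No member $[s,t]$ meets both $[p_i,q_i]$ and
$[p_l,q_l]$ with $i<l$; otherwise $s\le q_i<p_l\le t$, and replacing $[s,t]$ by
$[s,q_i]$ and $[p_l,t]$ would increase the total gain.

Now replace $x$ by $Tx$ and every member $[s,t]$ by $[\max(s-1,0),\,t-1]$. The new
segments are disjoint. By $(*)$, the old gain of a member minus its new gain is at most
$f_t(x)-f_s(x)-(b-a)$. (Equality holds for $s\ge1$; for $s=0$ the difference is
$f_t(x)-b$, and we use $f_0=0$ and $a\ge0$.) The segments being disjoint, the terms
$f_t(x)-f_s(x)$ add up to at most $f(x)$. Hence
\[
G(x)-G(Tx)\le f(x)-(b-a)\,C_L(x).
\]
The left-hand side has integral zero. It remains to integrate and let
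$L\to\infty$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:nonergodic}]
By Lemma~\ref{lem:upcrossing} and (a), $C(\omega)$ is finite for all rational
$0\le a<b$, so $W_n(\omega)/n$ has a limit in $[0,+\infty]$. This limit is finite.
Indeed, taking $a=0$ and $p_1=0$ in the lemma, we see that the uniformly enumerable sets
$\{x\mid(\exists n)\,W_n(x)>bn\}$ have measure $O(1/b)$, so $\omega$ is outside one of
them.

Let $\ell=\lceil\sqrt{n}\,\rceil$. The first $n$ terms of $W_{n+\ell}$ use approximations
that are at least as large as $f_\ell$, so $W_{n+\ell}\ge nA_nf_\ell$. Therefore
\[
\frac{W_n(\omega)}{n}\le A_nf(\omega)\le
\frac{W_{n+\ell}(\omega)}{n}+A_n(f-f_\ell)(\omega).
\]
The last term tends to zero by Lemma~\ref{lem:tail} with
$F_n=f_{\lceil\sqrt{n}\,\rceil}$. Since $(n+\ell)/n\to1$, both bounds converge to
$\lim_nW_n(\omega)/n$.\qed
\end{proof}

\begin{thebibliography}{BDHMS12}

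\bibitem[AGT10]{AGT10}
J.~Avigad, P.~Gerhardy, H.~Towsner.
Local stability of ergodic averages.
\emph{Trans. Amer. Math. Soc.} 362 (2010), 261--288.

\bibitem[BDHMS12]{BDHMS12}
L.~Bienvenu, A.~Day, M.~Hoyrup, I.~Mezhirov, A.~Shen.
A constructive version of Birkhoff's ergodic theorem for Martin-L\"of random points.
\emph{Information and Computation} 210 (2012), 21--30. arXiv:1007.5249.

\bibitem[Bis67]{Bis67}
E.~Bishop.
\emph{Foundations of Constructive Analysis}. McGraw-Hill, 1967.

\bibitem[Cal68]{Cal68}
A.~P.~Calder\'on.
Ergodic theory and translation-invariant operators.
\emph{Proc. Nat. Acad. Sci. USA} 59 (1968), 349--353.

\bibitem[FGMN12]{FGMN12}
J.~N.~Y.~Franklin, N.~Greenberg, J.~S.~Miller, K.~M.~Ng.
Martin-L\"of random points satisfy Birkhoff's ergodic theorem for effectively closed sets.
\emph{Proc. Amer. Math. Soc.} 140 (2012), 3623--3628.

\bibitem[FT14]{FT14}
J.~N.~Y.~Franklin, H.~Towsner.
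Randomness and non-ergodic systems.
\emph{Moscow Math. J.} 14 (2014), 711--744.

\bibitem[G\'ac05]{Gac05}
P.~G\'acs.
Uniform test of algorithmic randomness over a general space.
\emph{Theoret. Comput. Sci.} 341 (2005), 91--137.

\bibitem[GHR10]{GHR10}
S.~Galatolo, M.~Hoyrup, C.~Rojas.
Computing the speed of convergence of ergodic averages and pseudorandom points in
computable dynamical systems.
\emph{CCA 2010}, EPTCS 24, 7--18.

\bibitem[Hal56]{Hal56}
P.~R.~Halmos.
\emph{Lectures on Ergodic Theory}. Mathematical Society of Japan, 1956.

\bibitem[Hoc09]{Hoc09}
M.~Hochman.
Upcrossing inequalities for stationary sequences and applications.
\emph{Ann. Probab.} 37 (2009), 2135--2149.

\bibitem[Hoy12]{Hoy12}
M.~Hoyrup.
The dimension of ergodic random sequences.
\emph{STACS 2012}. arXiv:1107.1149.

\bibitem[HR09a]{HR09a}
M.~Hoyrup, C.~Rojas.
Computability of probability measures and Martin-L\"of randomness over metric spaces.
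\emph{Information and Computation} 207 (2009), 830--847.

\bibitem[HR09b]{HR09b}
M.~Hoyrup, C.~Rojas.
An application of Martin-L\"of randomness to effective probability theory.
\emph{CiE 2009}, LNCS 5635, 260--269.

\bibitem[HR09c]{HR09c}
M.~Hoyrup, C.~Rojas.
Applications of effective probability theory to Martin-L\"of randomness.
\emph{ICALP 2009}, LNCS 5555, 549--561.

\bibitem[Ku\v{c}85]{Kuc85}
A.~Ku\v{c}era.
Measure, $\Pi^0_1$-classes and complete extensions of PA.
\emph{Recursion Theory Week}, Lecture Notes in Math. 1141 (1985), 245--259.

\bibitem[Mak40]{Mak40}
P.~T.~Maker.
The ergodic theorem for a sequence of functions.
\emph{Duke Math. J.} 6 (1940), 27--30.

\bibitem[MNZ16]{MNZ16}
K.~Miyabe, A.~Nies, J.~Zhang.
Using almost-everywhere theorems from analysis to study randomness.
\emph{Bull. Symb. Logic} 22 (2016), 305--331.

\bibitem[She23]{She23}
A.~Shen.
Ergodic theorem and algorithmic randomness. arXiv:2306.12769, 2023.

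\bibitem[Vel26]{Vel26}
J.~Veltri.
Effective recurrence for computable measure-preserving transformations.
arXiv:2609.12402, 2026.

\bibitem[V'y98]{Vyu98}
V.~V.~V'yugin.
Ergodic theorems for individual random sequences.
\emph{Theoret. Comput. Sci.} 207 (1998), 343--361.

\bibitem[Wie39]{Wie39}
N.~Wiener.
The ergodic theorem.
\emph{Duke Math. J.} 5 (1939), 1--18.

\end{thebibliography}

\end{document}
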